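\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\Sy}{\mathcal S}
\newcommand{\ii}{\mathrm i}

\title{\Large\bf Arbitrarily many traits can coexist in three patches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many traits can persist in $K$ patches, when competition in each patch acts through one logistic term? At equilibrium the generic answer is at most $K$. Does this bound hold for the dynamics? Do the stationary solutions describe the large time behavior?

We show that both answers are negative. On a chain of three patches, with any migration rates and competition coefficients, arbitrarily many species that differ only in their local growth rates coexist on a stable periodic orbit, for an open set of growth rates. The same holds on every connected network with two-way migration that is not complete, and for the migration-selection model of population genetics without dominance. With small mutations we obtain stable periodic solutions that concentrate on arbitrarily many Dirac masses, while the stationary solutions of the same equation concentrate on at most $K$. Their limit is described by a Hamilton-Jacobi equation in which a Floquet exponent replaces the usual effective Hamiltonian.
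\end{abstract}

\noindent{\bf Key-Words:} Structured populations, migration, competitive exclusion, periodic orbits, Dirac concentrations, Hamilton-Jacobi equation

\noindent{\bf AMS Class. No:} 34C25, 34E15, 35B10, 35B25, 92D15

\section{Introduction}

The competitive exclusion principle predicts that $K$ limiting factors support at most $K$ species \cite{Le}. It is the usual guide for populations that migrate between $K$ patches and compete for one resource in each. Is this prediction correct? We consider the simplest case: the environment is constant, competition is logistic, and the trait affects only the local growth rates.

The model with mutations is
\begin{equation}\label{pde}
\partial_t n_\ep^i-\ep^2\Delta n_\ep^i=\big(r^i(x)-c^iI_\ep^i\big)n_\ep^i+(\M n_\ep)^i,
\qquad I_\ep^i(t)=\int_B n_\ep^i\,dx,\qquad 1\le i\le K,
\end{equation}
with Neumann conditions on a ball $B\subset\R^d$ of traits. Here $c^i>0$ and
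$(\M n)^i=\sum_{j\ne i}(\nu^{ij}n^j-\nu^{ji}n^i)$, with migration rates $\nu^{ij}\ge0$. Superscripts on vectors refer to patches. Products and quotients of vectors are componentwise. A vector added to a matrix stands for a diagonal matrix, and a scalar added to a vector is added to each component.

Mirrahimi \cite{M13} studied the stationary solutions of \eqref{pde}, with more general growth terms. She proved that, along subsequences, $\ep\ln n_\ep^i$ converges to a solution of
\begin{equation}\label{HJ}
-|\nabla u|^2=H(x,I),\qquad \max u=0,
\end{equation}
where $H(x,I)$ is the principal eigenvalue of $\M+r(x)-cI$, and that the population concentrates on the zeros of $H(\cdot,I)$. On the basis of the exclusion principle she expected no more Dirac masses than patches. Her simulations with two patches approached this stationary description, and she left the time-dependent problem open. See \cite{M17} for a finer study of the equilibria with two patches.

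For $N$ species and no mutations, the model becomes
\begin{equation}\label{ode}
\rho_k'=(\M+r_k-cI)\rho_k,\qquad I=\sum_{k=1}^N\rho_k,\qquad \rho_k(t)\in\R^K .
\end{equation}
We also treat the migration-selection model for $N$ alleles without dominance \cite{NL07,Bu},
\begin{equation}\label{freq}
(p_k^i)'=\sum_{j\ne i}\nu^{ij}(p_k^j-p_k^i)+p_k^i\Big(s_k^i-\sum_l s_l^ip_l^i\Big),\qquad \sum_kp_k^i=1 .
\end{equation}
Throughout the paper we assume that, for some numbering of the patches,
\begin{equation}\label{as}
\M\text{ is irreducible},\qquad \nu^{12}\nu^{21}\nu^{23}\nu^{32}>0,\qquad \nu^{13}=\nu^{31}=0 .
\end{equation}
When every link is used in both directions, this says exactly that the network is connected and not complete.

At equilibrium the exclusion principle holds by a dimension count \cite{Le,NL01}. Call $(r_1,\dots,r_N)$ \emph{generic} if, for every $I\in\R^K$, at most $K$ of the matrices $\M+r_k-cI$ have principal eigenvalue zero. The $(K+1)$-tuples that violate this condition are smoothly parametrized by $K+(K+1)(K-1)<K(K+1)$ variables. Hence almost every $(r_1,\dots,r_N)$ is generic, and then every equilibrium of \eqref{ode} contains at most $K$ species.

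A \emph{stable cycle} is a nonconstant periodic orbit whose Floquet multipliers, apart from a simple multiplier $1$, lie in the open unit disc. It attracts nearby orbits exponentially and persists under $C^1$-small perturbations. It is \emph{positive} if all its components are positive. Our main result is the following.

\begin{theorem}\label{thm:main}
Assume \eqref{as}. Let $N\ge6$, or $N\ge5$ if $K=3$. There is a nonempty open set $\mathcal O_N\subset(0,\infty)^{KN}$ of growth rates $(r_1,\dots,r_N)$ for which \eqref{ode} has a positive stable cycle. Likewise, \eqref{freq} has a positive stable cycle for a nonempty open set of $(s_1,\dots,s_N)$.
\end{theorem}

The migration rates and competition coefficients are given in advance and do not depend on $N$. One can take three patches in a row, with all of them equal to $1$.

To include mutations, let $(r_1,\dots,r_N)\in\mathcal O_N$ and let $(\rho_k)$ be the cycle, with period $T$ and total population $I(t)$. Fix distinct points $x_1,\dots,x_N\in B$, and $\varrho>0$ such that the closed balls $\bar B_{2\varrho}(x_k)$ are disjoint and lie in $B$. We take any smooth $r:\bar B\to\R^K$ such that, for some $a>0$,
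\begin{equation}\label{land}
r(x)=r_k-a|x-x_k|^2\ \text{ in }B_{2\varrho}(x_k),\qquad
r(x)\le r_1-1\ \text{ outside }\textstyle\bigcup_kB_\varrho(x_k).
\end{equation}
Such functions exist for all large $a$. Let $\Lambda(x)$ be the principal Floquet exponent of the linear system $v'=(\M+r(x)-cI(t))v$.

\begin{theorem}\label{thm:pde}
Assume \eqref{as} and \eqref{land}.
\begin{enumerate}
\item[(i)] For all small $\ep$, \eqref{pde} has a positive periodic solution $n_\ep$ that is orbitally exponentially stable in $L^2$. Its period $T_\ep$ tends to $T$ and, in the sense of measures,
\[
n_\ep(T_\ep s,\cdot)\rightharpoonup\sum_{k=1}^N\rho_k(Ts)\,\delta_{x_k}\qquad\text{for all }s .
\]
\item[(ii)] Along subsequences, all the functions $\ep\ln n_\ep^i$ converge uniformly to one Lipschitz function $u(x)$, which is a viscosity solution of $-|\nabla u|^2=\Lambda(x)$ in $B$ with $\max u=0$.
\item[(iii)] If $(r_1,\dots,r_N)$ is generic, there is no $I\in\R^K$ for which $u$ solves \eqref{HJ}. Moreover, every weak limit of nonnegative stationary solutions of \eqref{pde} is carried by at most $K$ points.
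\end{enumerate}
\end{theorem}

Armstrong and McGehee \cite{AM,MA} showed that oscillations can defeat the exclusion principle, with any number of species on four resources. Their examples use growth rates that are nonlinear in the limiting factors. Without spatial structure this is necessary, by Volterra's argument. In \eqref{ode} the growth rates are affine in $I$, with the same slope for all species. The nonlinearity comes from migration, since a species that links two patches benefits when they fluctuate differently. This is the inflationary effect studied in \cite{BLSS} for external fluctuations; the idea that a variance can act as a resource goes back to Levins \cite{Ls}. Here the community creates the fluctuations itself, and different species benefit from different parts of their spectrum. To our knowledge, stable and robust coexistence of more than $K$ species had not been proved for \eqref{ode} or \eqref{freq}. Our results are local in phase space, and we make no claim for a prescribed complete network, in particular for two patches.

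Adding a rare species to a cycle is a classical idea (see \cite{BW}). The difficulty is to keep stability at every step, with only three free numbers per species. We find a family of species in which the sign of the relevant feedback can be chosen freely. We then show that this feedback is not identically zero by examining the poles of its analytic continuation.

Section \ref{sec:pert} contains three perturbation lemmas. In Section \ref{sec:red} we reduce \eqref{freq} on three patches to a system with one limiting factor. Sections \ref{sec:osc} and \ref{sec:cyc} construct stable cycles for that system. Theorem \ref{thm:main} is proved in Section \ref{sec:several} and Theorem \ref{thm:pde} in Section \ref{sec:pde}.

\section{Perturbation results}\label{sec:pert}

We use Fenichel's theorem \cite{Fe} in the following form.

\begin{lemma}\label{lem:fen}
Let $X'=F(X,\delta)$ be smooth. Assume that $F(\cdot,0)$ vanishes on a manifold $\Sigma$, and that at each point of $\Sigma$ its differential has $\operatorname{codim}\Sigma$ eigenvalues with negative real part. Then each compact part of $\Sigma$ perturbs to a normally attracting, locally invariant manifold. This manifold depends on $\delta$, and on any further parameters, with any prescribed finite smoothness. On it, $F/\delta$ extends smoothly to $\delta=0$ and defines the reduced system. A stable cycle of the reduced system is the limit of stable cycles of the full system as $\delta\to0^+$.
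\end{lemma}

In our applications $F(\cdot,0)$ has first integrals that form coordinates on $\Sigma$. The reduced system is then obtained by differentiating them along the full flow. The next lemma is due to Fisher and Fuller \cite{FF}.

\begin{lemma}\label{lem:FF}
Let $A$ be a real $m\times m$ matrix whose $k$-th leading principal minor has sign $(-1)^k$ for every $k$. There is $\vartheta_0>0$ such that, if $A'$ is close enough to $A$ and $0<e_{k+1}\le\vartheta_0e_k$ for all $k$, the eigenvalues of $\operatorname{diag}(e_1,\dots,e_m)A'$ are real and negative.
\end{lemma}

\begin{proof}
The characteristic polynomial is $\sum_{k=0}^m\lambda^{m-k}e_1\cdots e_k(|\Delta_k'|+O(\vartheta_0))$, where the $\Delta_k'$ are the leading minors of $A'$ and $\Delta'_0=1$. The term of index $0$ dominates as $\lambda\to-\infty$, that of index $k$ at $\lambda=-\sqrt{e_ke_{k+1}}$, and that of index $m$ at $\lambda=0$. This gives $m$ changes of sign.
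\end{proof}

We also need a version, with two slow rates, of the averaging theorem of Pontryagin and Rodygin \cite{PR}.

\begin{lemma}\label{lem:av}
Let $F,G$ be smooth, let $E_\zeta=\operatorname{diag}(\zeta^2,\zeta^4,\dots,\zeta^4)$, and consider
\[
X'=F(X,q,\zeta),\qquad q'=E_\zeta G(X,q,\zeta).
\]
Assume that $X'=F(X,q^*,0)$ has a stable cycle. For $q$ near $q^*$ let $\bar G(q)$ be the mean of $G(\cdot,q,0)$ over the continued cycle. Assume that $\bar G(q^*)=0$, and that $E_\zeta A$ has real negative eigenvalues for all small $\zeta>0$ and all $A$ in a fixed neighborhood of $D\bar G(q^*)$. Then for small $\zeta>0$ the system has a stable cycle close to the given one.
\end{lemma}

\begin{proof}
The return map to a section in the variable $X$ has the form $(X,q)\mapsto(P,\,q+E_\zeta Q)$, with $P,Q$ smooth in $(X,q,\zeta)$. The equation $P=X$ determines $X$. After substitution, $Q$ equals $T(q)\bar G(q)$ at $\zeta=0$, where $T(q)$ is the period. Since $D\bar G(q^*)$ is invertible, the implicit function theorem gives a fixed point.

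The differential at this point preserves the graph $X=\Phi q$ provided that
\[
P_X\Phi+P_q=\Phi+\Phi E_\zeta(Q_X\Phi+Q_q).
\]
This equation has a solution $\Phi=(\mathrm{Id}-P_X)^{-1}P_q+o(1)$. On the graph the differential acts as $\mathrm{Id}+T(q^*)E_\zeta(D\bar G(q^*)+o(1))$, with eigenvalues in $(0,1)$. On the quotient it acts as $P_X+o(1)$, with spectral radius less than $1$.
\end{proof}

\section{Convergence to a system with one limiting factor}\label{sec:red}

In this section $K=3$. Two abundant species will confine the competitive pressures to a line, with coordinate $J$. One rare species, of abundance $f$, will increase $J$ and also benefit from it. The other $m$ species will be rare and will barely survive in the middle patch. Their abundances $a_k,b_k$ in the two end patches are then only slowly mixed.

\begin{proposition}\label{prop:red}
There are $\zeta_0>0$ and a smooth function $\sigma:[0,\zeta_0]\to(0,\infty)$ with the following property. Suppose that, for some $\zeta\in(0,\zeta_0]$, real numbers $\alpha_0,\alpha_k,\tilde\alpha_k$ and $\mu_k>0$, the system
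\begin{equation}\label{red}
\left\{\begin{aligned}
f'&=(\alpha_0+\sigma(\zeta)J)f, \qquad\qquad J=f+\textstyle\sum_{k=1}^m(a_k+b_k),\\
a_k'&=(\alpha_k-(1+\zeta)J)a_k+\mu_kb_k,\\
b_k'&=(\tilde\alpha_k-(1-\zeta)J)b_k+\mu_ka_k,\qquad 1\le k\le m,
\end{aligned}\right.
\end{equation}
has a positive stable cycle. Then so does \eqref{freq}, with $N=m+3$ and suitable $s_k$.
\end{proposition}

\begin{proof}
\textbf{Symmetrization:} Choose $g\in(0,\infty)^3$ with $\nu^{ij}(g^i)^2=\nu^{ji}(g^j)^2$ and $g^1+g^3=1$. Let $\Sy$ be the symmetric matrix whose only nonzero entries are
\[
\Sy^{12}=\Sy^{21}=\nu_1:=\sqrt{\nu^{12}\nu^{21}},\qquad \Sy^{23}=\Sy^{32}=\nu_3:=\sqrt{\nu^{23}\nu^{32}}.
\]
In the variables $v_k=gp_k$, system \eqref{freq} reads
\begin{equation}\label{sym}
v_k'=(\Sy+s_k-h)v_k,\qquad \sum_kv_k=g,\qquad gh=\sum_k(\Sy+s_k)v_k .
\end{equation}
For $v>0$ put $s(v)=-\Sy v/v$. By the Perron-Frobenius theorem, $\Sy+s(v)$ is negative semidefinite with kernel $\R v$.

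\textbf{Choice of the species:} Fix $z_0$ with $(g^1)^2+(g^3)^2<z_0(g^2)^2<1$, and set
\[
z=(1+\zeta,-z_0,1-\zeta),\qquad \xi=(1,-1/g^2,1).
\]
The vectors $v=(t,g^2,1-t)$ are orthogonal to $\xi$. For small $\zeta$, the quadratic function $t\mapsto\langle zv,v\rangle$ is positive at $t=0$ and $t=1$, and negative at $t=g^1$, where $v=g$. Its two roots give, after multiplication by positive constants, linearly independent vectors $v_\pm^*>0$ with
\begin{equation}\label{orth}
v_+^*+v_-^*=g,\qquad\langle\xi,v_\pm^*\rangle=0,\qquad\langle zv_\pm^*,v_\pm^*\rangle=0 .
\end{equation}
Let $v_0^*$ be obtained from $g$ by decreasing the middle component slightly, independently of $\zeta$. Then, for small $\zeta$,
\[
\langle\xi,v_0^*\rangle>0,\qquad \sigma(\zeta):=-\langle zv_0^*,v_0^*\rangle/|v_0^*|^2>0 .
\]
With $\ell_k=\mu_k/(\nu_1\nu_3)$ and a small $\delta>0$, we take the $m+3$ species
\[
s_\pm=s(v_\pm^*),\qquad s_0=s(v_0^*)+\delta\alpha_0,\qquad
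s_k=\Big(\delta(\alpha_k-\ell_k\nu_1^2),\,-\frac1{\delta\ell_k},\,\delta(\tilde\alpha_k-\ell_k\nu_3^2)\Big).
\]
We write $v_\pm=v_\pm^*+\delta x_\pm$, $v_0=\delta w$, $v_k=(\delta a_k,\delta^2y_k,\delta b_k)$ and $h=\delta\hat h$. The constraint $\sum v_k=g$ determines $x_-$. The last equation of \eqref{sym} makes $\hat h$ a linear function of $(x_+,w,a,b,y)$, with coefficients polynomial in $\delta$. The system becomes
\begin{align*}
x_+'&=(\Sy+s_+)x_+-\hat h(v_+^*+\delta x_+),&
w'&=(\Sy+s(v_0^*))w+\delta(\alpha_0-\hat h)w,\\
a_k'&=\delta\big((\alpha_k-\ell_k\nu_1^2-\hat h^1)a_k+\nu_1y_k\big),&
b_k'&=\delta\big((\tilde\alpha_k-\ell_k\nu_3^2-\hat h^3)b_k+\nu_3y_k\big),\\
y_k'&=\delta^{-1}(\nu_1a_k+\nu_3b_k-y_k/\ell_k)-\delta\hat h^2y_k,
\end{align*}
where $\hat h^1,\hat h^2,\hat h^3$ are the components of $\hat h$.

\textbf{The fast dynamics:} Replace $\delta^{-1}$ in the last equation by $\delta_1^{-1}$. Apply Lemma \ref{lem:fen} in $\delta_1$, with $\delta$ as a parameter, and then set $\delta_1=\delta$. On a large compact set we obtain an attracting invariant manifold $y_k=\ell_k(\nu_1a_k+\nu_3b_k)+O(\delta)$. On this manifold the other equations are smooth up to $\delta=0$.

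At $\delta=0$ they are linear and triangular. The quantities $a_k$, $b_k$ and $f=\langle w,v_0^*\rangle/|v_0^*|^2$ are constant, and $w$ tends exponentially to $fv_0^*$. The diagonal block for $x_+$ is $A=\Sy+(1-p)s_++ps_-$, where $p=v_+^*/g$. Substituting the values of $s_\pm$ gives
\[
\big(A[gp(1-p)]\big)^i=-g^i\sum_{j\ne i}\nu^{ij}(p^j-p^i)^2 .
\]
This vector is nonpositive, and it is nonzero because $p$ is not constant. Pairing it with the Perron vector of $A$ shows that $A$ is negative definite. (This is the classical stability of a cline with two alleles; see \cite{Bu}.) So Lemma \ref{lem:fen} applies again, to a manifold of equilibria with coordinates $(f,a,b)$.

\textbf{The reduced system:} On this manifold $\delta^{-1}(\Sy+s_k)v_k$ vanishes at $\delta=0$, for $0\le k\le m$. The equation for $x_+$ and the last equation of \eqref{sym} therefore give
\begin{equation}\label{xpm}
(\Sy+s_\pm)x_\pm=\hat hv_\pm^* .
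\end{equation}
Hence $\langle\hat hv_\pm^*,v_\pm^*\rangle=0$. These are two independent conditions on $\hat h$, so \eqref{orth} gives $\hat h=Jz$ for some $J\in\R$. Dropping the index $\pm$ and the star, rows $i=1,3$ of \eqref{xpm} read
\[
\frac{x^i}{v^i}-\frac{x^2}{v^2}=-J\,\frac{z^iv^i}{\nu_iv^2}.
\]
Since $\langle\xi,v\rangle=0$, we have $\langle\xi,x\rangle=\sum_{i=1,3}v^i(x^i/v^i-x^2/v^2)$. Thus $\langle\xi,x_++x_-\rangle=-\kappa J$ with a constant $\kappa>0$. The constraint $\sum v_k=g$ now yields
\[
\kappa J=\langle\xi,v_0^*\rangle f+\sum_k(a_k+b_k).
\]
After multiplying $f,a_k,b_k$ by positive constants, the reduced system is exactly \eqref{red}. The resulting cycle of \eqref{sym} is positive for small $\delta$, because $v_\pm,w,a_k,b_k,y_k$ have positive limits.
\end{proof}

\section{An auxiliary oscillator}\label{sec:osc}

As $\zeta\to0$, the fast part of \eqref{red} will be
\begin{equation}\label{osc}
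Y'=-Y^2-U+\sum_{k=1}^mD_kW_k,\qquad W_k'=Y'-\gamma_kW_k,
\end{equation}
with parameters $U,D_k\in\R$ and $\gamma_k>0$. Its periodic solutions are given by $Y(t)=y(\omega t)$, where $y=\sum_{j\in\mathbb Z}y_je_j$, $e_j(t)=e^{\ii jt}$, solves
\begin{equation}\label{per}
\Theta(\omega\partial)y+y^2+U=0,\qquad\Theta(\lambda)=\lambda-\sum_k\frac{D_k\lambda}{\lambda+\gamma_k}.
\end{equation}
The mean of $W_k^2$ is $V(\gamma_k)$, where
\begin{equation}\label{V}
V(\gamma)=\sum_{j\ne0}|y_j|^2\frac{j^2\omega^2}{\gamma^2+j^2\omega^2}.
\end{equation}
In this section we take
\[
\gamma_1=3,\quad\gamma_2=4,\quad D_1=(1-\theta)D_1^*,\quad D_2=(1+\theta)D_2^*,\qquad D_1^*=-\tfrac{20}3,\quad D_2^*=\tfrac{51}4 .
\]
Near a stable cycle, $V(\gamma)$ is a smooth function of the parameters. We denote by $\Delta_k$ the leading principal minors of the Jacobian matrix of $(V(\gamma_1),\dots,V(\gamma_m))$ with respect to $(U,\theta,D_3,\dots,D_m)$.

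\begin{proposition}\label{prop:osc}
For every $m\ge2$ there are $U^*\in\R$ and $\gamma_3,\dots,\gamma_m>0$ such that \eqref{osc} has a stable cycle at $U=U^*$, $\theta=D_3=\dots=D_m=0$, at which
\[
\partial_UV(\gamma_1)<0,\qquad\partial_UV(\gamma_2)<0,\qquad\Delta_2>0,\qquad\Delta_k\ne0\quad(3\le k\le m).
\]
\end{proposition}

\begin{proof}
\textbf{The case $m=2$:} At the equilibrium $Y=\sqrt{-U}$, $W=0$, the characteristic function is $2\sqrt{-U}+\Theta(\lambda)$. For $U=U_0:=-24^{-2}$ and $\theta=0$ it equals
\[
P(\lambda)=\frac{(\lambda^2+1)(\lambda+1)}{(\lambda+3)(\lambda+4)}.
\]
The eigenvalues are $\pm\ii$ and $-1$. We compute
\[
\frac1{P'(\ii)}=-1-\frac92\ii,\qquad \frac2{P(0)}+\frac1{P(2\ii)}=\frac{324+2\ii}{15},
\]
and the product of these two numbers has real part $-21$. The eigenvalue near $\ii$ satisfies $d\lambda/dU=24/P'(\ii)$, with real part $-24$. So a Hopf bifurcation occurs, and the equilibrium is unstable for $U$ slightly below $U_0$.

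The bifurcating cycles are parametrized by $E=|y_1|^2$ and $\theta$, and $U,\omega,V(\gamma)$ are smooth in $(E,\theta)$ up to $E=0$. At $\theta=0$, the harmonics $0$ and $2$ of \eqref{per} give
\[
y_0=\sqrt{-U}-2E/P(0)+O(E^2),\qquad y_2=-y_1^2/P(2\ii)+O(E^2).
\]
The first harmonic then gives
\[
\ii P'(\ii)(\omega-1)-24(U-U_0)-2E\Big(\frac2{P(0)}+\frac1{P(2\ii)}\Big)=O(E^2).
\]
Dividing by $P'(\ii)$ and taking real parts, we find $U=U_0-\frac74E+O(E^2)$. The bifurcation is thus supercritical, and the cycles are stable for small $E>0$ (see \cite{HKW}).

Let $\omega_\theta$ be the frequency at $E=0$. Then $V(\gamma)=2E\omega_\theta^2/(\gamma^2+\omega_\theta^2)+O(E^2)$, so $\partial_UV(\gamma_k)<0$ for $k=1,2$ and small $E$. The equation $\operatorname{Im}\Theta(\ii\omega_\theta)=0$ reads
\[
-\frac{20(1-\theta)}{9+\omega_\theta^2}+\frac{51(1+\theta)}{16+\omega_\theta^2}=1 .
\]
At $\theta=0$ the left side has derivative $5$ in $\theta$ and $2/85$ in $\omega_\theta^2$. Hence $d\omega_\theta/d\theta<0$. The ratio $V(4)/V(3)=(9+\omega_\theta^2)/(16+\omega_\theta^2)+O(E)$ therefore has a negative derivative in $\theta$. It follows that the Jacobian determinant of $(V(3),V(4))$ in $(E,\theta)$ is $-CE+O(E^2)$ with $C>0$. Since $\partial_EU<0$, we obtain $\Delta_2>0$. We fix such a small $E$, and with it $U^*$, $\omega$ and $y$.

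\textbf{From $m$ to $m+1$:} An additional variable $W_{m+1}$ with $D_{m+1}=0$ changes neither $y$ nor the stability of the cycle. We must find $\gamma=\gamma_{m+1}>0$ with $\Delta_{m+1}\ne0$.

Given $\varphi\in L^2(\R/2\pi\mathbb Z)$, consider the linearization of \eqref{per} in $(y,\omega,U,\theta,D_3,\dots,D_m)$, with right side $\varphi$. We require that the variation of $y$ be orthogonal to $y'$, and that the variations of $V(\gamma_1),\dots,V(\gamma_m)$ vanish. This linear problem has a unique solution, bounded in terms of $\varphi$. Indeed, the multiplier $1$ is simple, so the variations of $(y,\omega)$ are determined by $\varphi$ and by those of the $m$ parameters. The latter are determined because $\Delta_m\ne0$. We denote the variations of $y$ and $\omega$ by $\mathcal T\varphi\in H^1$ and $\varpi(\varphi)$, and extend both maps to complex $\varphi$.

A variation of $D_{m+1}$ produces the right side
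\[
\varphi_\gamma=\sum_{j\ne0}\frac{\ii j\omega}{\gamma+\ii j\omega}\,y_je_j .
\]
By the Schur complement formula, $\Delta_{m+1}/\Delta_m$ is the corresponding variation of $V(\gamma)$:
\begin{equation}\label{schur}
\frac{\Delta_{m+1}}{\Delta_m}=\sum_{l\ne0}\frac{2l^2\omega^2}{\gamma^2+l^2\omega^2}\,y_{-l}(\mathcal T\varphi_\gamma)_l
+\varpi(\varphi_\gamma)\sum_{l\ne0}\frac{2l^2\omega\gamma^2}{(\gamma^2+l^2\omega^2)^2}\,|y_l|^2 .
\end{equation}
The right side is meromorphic in $\gamma\in\mathbb C$. Suppose that it vanishes for all $\gamma>0$, hence identically.

Let $\Omega=\{j\ne0:y_j\ne0\}$. This set is infinite: if $y$ were a trigonometric polynomial, the highest harmonic of $y^2$ could not cancel in \eqref{per}. Take $j\in\Omega$ and examine \eqref{schur} at $\gamma=-\ii j\omega$. Only the second term can have a triple pole there, and its coefficient is a nonzero multiple of $\varpi(e_j)$. So $\varpi(e_j)=0$ for all $j\in\Omega$, and the second term vanishes identically. The double pole of the first term then gives
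\begin{equation}\label{pole}
y_{-j}(\mathcal Te_j)_j+y_j(\mathcal Te_j)_{-j}=0,\qquad\text{hence}\qquad|(\mathcal Te_j)_j|=|(\mathcal Te_j)_{-j}| .
\end{equation}

Now let $j\to\infty$ in $\Omega$. Since $e_j\rightharpoonup0$, the variations of $\omega$ and of the parameters tend to zero. By compactness, $\mathcal Te_j\to0$ in $L^2$. The linearized equation thus gives $\Theta(\omega\partial)\mathcal Te_j-e_j\to0$ in $L^2$. In particular,
\[
\Theta(\ii j\omega)(\mathcal Te_j)_j\to1,\qquad\Theta(-\ii j\omega)(\mathcal Te_j)_{-j}\to0 .
\]
As $|\Theta(\ii j\omega)|=|\Theta(-\ii j\omega)|$, this contradicts \eqref{pole}.
\end{proof}

\section{Stable cycles of the reduced system}\label{sec:cyc}

\begin{proposition}\label{prop:cyc}
Let $m\ge2$. For all small $\zeta>0$, system \eqref{red} has a positive stable cycle for suitable $\alpha_0,\alpha_k,\tilde\alpha_k$ and $\mu_k>0$.
\end{proposition}

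\begin{proof}
\textbf{Change of variables:} Take $\gamma_1,\dots,\gamma_m$ and $U^*$ from Proposition \ref{prop:osc}. The constants $\bar q>0$ and $\tau_k,\lambda_k\in\R$ will be chosen below, independently of $\zeta$. Write $\sigma=\sigma(\zeta)$ and set
\begin{gather*}
J_0=\frac{\bar q(1+\sigma)}{\sigma\zeta},\qquad\alpha_0=-\sigma J_0,\qquad\mu_k=\frac{\gamma_k}{2\cosh\tau_k},\\
\alpha_k=(1+\zeta)J_0-\mu_ke^{-\tau_k}-\zeta^4\lambda_k,\qquad
\tilde\alpha_k=(1-\zeta)J_0-\mu_ke^{\tau_k}-\zeta^4\lambda_k .
\end{gather*}
With $\pi_k=(1+\tanh\tau_k)/2$ and $w_k=2\zeta^2W_k$, we define $Y$, $W_k$ and $q_k>0$ by
\[
f=\frac{\bar q}{\sigma\zeta}e^{-\sigma\zeta Y},\qquad
\begin{pmatrix}a_k\\ b_k\end{pmatrix}
=\frac{q_k\,e^{\zeta(1+\zeta\tanh\tau_k)Y}}{\zeta(1+e^{\tau_k})}
\begin{pmatrix}e^{\tau_k+(1-\pi_k)w_k}\\ e^{-\pi_kw_k}\end{pmatrix}.
\]
The equation for $f$ becomes $J-J_0=-\zeta Y'$. Differentiating $\ln(a_k/b_k)$ and $\pi_k\ln a_k+(1-\pi_k)\ln b_k$ gives the exact identities
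\begin{equation}\label{exact}
\begin{aligned}
w_k'&=2\zeta^2Y'+\mu_ke^{-\tau_k}(e^{-w_k}-1)-\mu_ke^{\tau_k}(e^{w_k}-1),\\
q_k'&=q_k\Big(\frac{\mu_k}{\cosh\tau_k}(\cosh w_k-1)-\zeta^4\lambda_k\Big).
\end{aligned}
\end{equation}
We replace $q_1$ by the variable $U$ defined by $\sum_kq_k=\bar q+\zeta^2U$. Below, $O(\zeta^j)$ stands for $\zeta^j$ times a smooth function of the variables and of $\zeta$. We have
\[
a_k+b_k=\frac{q_k}\zeta e^{\zeta Y}\big(1+\zeta^2(Y\tanh\tau_k-\beta_kW_k)+O(\zeta^4)\big),\qquad
\beta_k=\tanh\tau_k-\tanh\frac{\tau_k}2 .
\]
In $J-J_0$ the terms of order $\zeta^{-1}$ and $1$ cancel. We are left with
\[
Y'=-Q_0Y^2-Q_1Y-U+\sum_k\beta_kq_kW_k+O(\zeta),\qquad
Q_0=\frac{\bar q(1+\sigma(0))}2,\quad Q_1=\sum_kq_k\tanh\tau_k .
\]
By \eqref{exact}, $Q_1'=O(\zeta^4)$. We rename $Q_0Y+Q_1/2$, $Q_0W_k$ and $Q_0U-Q_1^2/4$ as $Y$, $W_k$ and $U$. Then $(Y,W)$ solves \eqref{osc} up to $O(\zeta)$, with $D_k=\beta_kq_k$. The slow variables $(U,q_2,\dots,q_m)$ satisfy
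\begin{equation}\label{slow}
U'=\zeta^2\Big(Q_0\sum_{k=1}^mG_k+O(\zeta)\Big),\qquad q_k'=\zeta^4\big(G_k+O(\zeta)\big),\qquad
G_k=\chi_kq_k(W_k^2-V_k^*).
\end{equation}
Here $\chi_k=2\mu_k/(Q_0^2\cosh\tau_k)>0$, and the constants $V_k^*=\lambda_k/\chi_k$ are at our disposal. At $\zeta=0$ we have $q_1=\bar q-\sum_{k\ge2}q_k$. The system now has the form of Lemma \ref{lem:av}.

\textbf{Choice of the signs:} The number $\beta_k$ has the sign of $\tau_k$, and it can take any small value. For $k=3,\dots,m$ we successively choose $\tau_k=\pm1$ so that
\[
(-1)^k\beta_3\cdots\beta_k\Delta_k>0 .
\]
For a small $\eta>0$ we choose $\tau_1,\tau_2$ with $\beta_1=\eta D_1^*$ and $\beta_2=\eta D_2^*$. On functions of $(U,D_1,\dots,D_m)$ we then have
\[
\partial_{q_2}=\eta\,\partial_\theta,\qquad\partial_{q_k}=\beta_k\partial_{D_k}-\eta D_1^*\partial_{D_1}\quad(k\ge3).
\]
Let $\mathcal J$ be the Jacobian matrix of $(V(\gamma_1),\dots,V(\gamma_m))$ in $(U,q_2,\dots,q_m)$, at the cycle of Proposition \ref{prop:osc}. Its leading minors are $\Delta_1$, $\eta\Delta_2$, and $\eta(\beta_3\cdots\beta_k\Delta_k+O(\eta))$ for $k\ge3$. We fix $\eta$ so small that the $k$-th one has sign $(-1)^k$.

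\textbf{Choice of the abundances:} For a small $\vartheta>0$ we take as base point
\[
U=U^*,\qquad q_1=q_2=1/\eta,\qquad q_k=\vartheta^{k-2}\quad(k\ge3),
\]
and we let $\bar q$ be the sum of these $q_k$. System \eqref{osc} still has a stable cycle at this point. We let $V_k^*$ be the value of $V(\gamma_k)$ on it, so that the averaged field $\bar G$ vanishes. By \eqref{slow},
\[
D\bar G=\operatorname{diag}(1,1,\vartheta,\dots,\vartheta^{m-2})A_\vartheta,\qquad A_\vartheta\to A_0\quad\text{as }\vartheta\to0 .
\]
The first row of $A_0$ is a combination, with positive coefficients, of the first two rows of $\mathcal J$. Each other row is a positive multiple of the corresponding row of $\mathcal J$. Since $\partial_UV(\gamma_1)$ and $\partial_UV(\gamma_2)$ are negative, the $k$-th leading minor of $A_0$ has sign $(-1)^k$ for every $k\ge1$.

We fix $\vartheta$ small. Lemma \ref{lem:FF}, with the weights $(\zeta^2,\zeta^4,\zeta^4\vartheta,\dots,\zeta^4\vartheta^{m-2})$, gives the last hypothesis of Lemma \ref{lem:av}. That lemma provides a stable cycle for small $\zeta$. It is positive because each $q_k$ stays close to its positive base value.
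\end{proof}

\section{The case with several patches}\label{sec:several}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Positive stable cycles persist under perturbation, so it suffices to find one choice of parameters. For \eqref{freq} with $K=3$ and $N\ge5$, this is done by Propositions \ref{prop:red} and \ref{prop:cyc}.

\textbf{System \eqref{freq} with $K>3$:} Take $N-1$ species that have a positive stable cycle on the patches $1,2,3$, and put $s_k^i=0$ for $i>3$. Add a species with $s_N^i=-1/\delta$ for $i\le3$ and $s_N^i=1/\delta$ for $i>3$. For $i\le3$ and $k<N$, the ratios $\tilde p_k^i=p_k^i/(1-p_N^i)$ satisfy
\begin{equation}\label{ratio}
(\tilde p_k^i)'=\sum_{j\ne i}\nu^{ij}\,\frac{p_k^j-\tilde p_k^i(1-p_N^j)}{1-p_N^i}
+\tilde p_k^i\Big(s_k^i-\sum_{l<N}s_l^i\tilde p_l^i\Big).
\end{equation}
The remaining variables are $p_N^i$ for $i\le3$, and $p_k^i$ for $i>3$, $k<N$. They form a vector $X$ with $\delta X'=-X+O(|X|^2)+O(\delta)$. At $X=0$, \eqref{ratio} is system \eqref{freq} on three patches. Lemma \ref{lem:fen} therefore gives a stable cycle for small $\delta$.

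On this cycle the frequencies that are not components of $X$ are positive. For each species, its components in $X$ form a periodic solution of a cooperative linear system. This system has a nonnegative source, bounded off-diagonal entries, and diagonal entries below $-1/(2\delta)$. So these components are nonnegative, and they are positive by irreducibility.

\textbf{System \eqref{ode}:} Choose $(s_k)$ for which \eqref{freq} has a positive stable cycle, and put $r_k=c/\delta+s_k$. These rates are positive for small $\delta$. In the variables $p_k=\rho_k/I$ and $y=\delta I$, with $\bar s=\sum_ls_lp_l$, system \eqref{ode} reads
\[
(p_k^i)'=\sum_{j\ne i}\nu^{ij}\frac{y^j}{y^i}(p_k^j-p_k^i)+p_k^i(s_k^i-\bar s^i),\qquad
\delta y'=cy(1-y)+\delta(\M+\bar s)y .
\]
Lemma \ref{lem:fen} applies to the manifold $y=(1,\dots,1)$, and the reduced system is \eqref{freq}.
\end{proof}

\section{Time dependent problem with mutations}\label{sec:pde}

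In this section we prove Theorem \ref{thm:pde}. Near each $x_k$ the trait distribution relaxes at a rate of order $\ep$, while the exchange between different peaks is exponentially small. The positive constants $C,c_0$ do not depend on $\ep$ and may change from line to line.

\begin{proof}[Proof of (i)]
\textbf{Splitting of the solution:} Set
\[
E_k=a\varrho^2\mathbf 1_{B_\varrho(x_k)},\qquad F_k=r-r_k+a|x-x_k|^2,\qquad r_0=r-\sum_kE_k .
\]
By \eqref{land} we have $a\varrho^2\ge1$, $r_0\le r_1-1$ in $B$, and $F_k=0$ in $B_{2\varrho}(x_k)$. Let $P_k=-\ep^2\Delta+a|x-x_k|^2$ on $B$, with Neumann conditions. Consider
\begin{equation}\label{lift}
\left\{\begin{aligned}
\partial_tw_k&=-P_kw_k+(\M+r_k-cI)w_k+E_kw_0,\qquad1\le k\le N,\\
\partial_tw_0&=\ep^2\Delta w_0+(\M+r_0-cI)w_0+\textstyle\sum_kF_kw_k,
\end{aligned}\right.
\qquad I=\sum_{k=0}^N\int_Bw_k .
\end{equation}
For every solution of \eqref{lift}, the sum $\sum_{k=0}^Nw_k$ solves \eqref{pde}.

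Let $\|\cdot\|$ be the $L^2$ norm and $\phi_k=\frac12\min((|x-x_k|-\varrho)_+,\varrho)$. We use the norms
\[
\|w\|_k=\|e^{\phi_k/\ep}w\|\quad(k\ge1),\qquad\|w\|_0=e^{\varrho/(4\ep)}\|w\| .
\]
Since $\phi_k=0$ on the support of $E_k$ and $\phi_k=\varrho/2$ on that of $F_k$,
\begin{equation}\label{small}
\|E_kw\|_k\le Ce^{-\varrho/(4\ep)}\|w\|_0,\qquad\|F_kw\|_0\le Ce^{-\varrho/(4\ep)}\|w\|_k .
\end{equation}

\textbf{Estimates for $P_k$:} Let $\lambda_k$ be the first eigenvalue of $P_k$, and $\Psi_k>0$ the eigenfunction with $\int_B\Psi_k=1$. In the variable $(x-x_k)/\sqrt\ep$, the operator $P_k/\ep$ is a harmonic oscillator on domains that exhaust $\R^d$. Its first two eigenvalues and its $L^2$-normalized ground state converge to those on $\R^d$ (this is the harmonic approximation, cf.\ \cite{Si}). So $\lambda_k=O(\ep)$, the spectral gap is at least $c_0\ep$, and $\|\Psi_k\|\le C\ep^{-d/4}$. Agmon's identity gives
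\begin{equation}\label{agmon}
\langle P_kw,e^{2\phi_k/\ep}w\rangle\ge\int_B\big(a|x-x_k|^2-|\nabla\phi_k|^2\big)e^{2\phi_k/\ep}w^2
\ge\tfrac34\big(\|w\|_k^2-\|w\|^2\big).
\end{equation}
Hence $\|\Psi_k\|_k\le C\|\Psi_k\|$. The same argument, with a smaller radius and slope in $\phi_k$, shows that $\Psi_k$ is exponentially small in $L^2$ outside any neighborhood of $x_k$. Thus $\Psi_k\rightharpoonup\delta_{x_k}$. The spectral gap, \eqref{agmon} and Gronwall's lemma also give
\begin{equation}\label{decay}
\|e^{-t(P_k-\lambda_k)}w\|_k\le Ce^{-c_0\ep t}\|w\|_k\qquad\text{for }w\perp\Psi_k .
\end{equation}

\textbf{The return map:} Write $w_k=\rho_k\Psi_k+f_k$, with $\rho_k\in\R^K$ and $f_k\perp\Psi_k$. We give $Z=(\rho,f,w_0)$ the norm $|\rho|+\sum_k\|f_k\|_k+\|w_0\|_0$. By \eqref{small}, the terms with $E_k$ and $F_k$ define an operator $\mathcal E$ of norm at most $e^{-\varrho/(5\ep)}$ for small $\ep$. Without $\mathcal E$, the system is
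\begin{gather*}
\rho_k'=(\M+r_k-\lambda_k-cI)\rho_k,\qquad
\partial_tf_k=-(P_k-\lambda_k)f_k+(\M+r_k-\lambda_k-cI)f_k,\\
\partial_tw_0=\ep^2\Delta w_0+(\M+r_0-cI)w_0,\qquad I=\sum_k\rho_k+\int_B\Big(w_0+\sum_kf_k\Big).
\end{gather*}
It has the periodic solution $(\rho^\ep,0,0)$, where $\rho^\ep$ is the stable cycle of \eqref{ode} with growth rates $r_k-\lambda_k$. Take a hyperplane in the variable $\rho$, transverse to this orbit at $Z_\ep=(\rho^\ep(0),0,0)$.

The diffusion operators generate analytic semigroups with bounds independent of $\ep$. Indeed, conjugation by $e^{\phi_k/\ep}$ changes the quadratic form of $P_k$ by at most $\ep\|\nabla w\|\|w\|+\|w\|^2$. The other terms are polynomials of degree two in $Z$, with uniformly bounded coefficients. By Duhamel's formula, the solution at times near $T$ is a bounded holomorphic function of $(t,Z(0),\mathcal E)$, on complex neighborhoods of size independent of $\ep$ (see \cite[Section 3.4]{He}). So the return map is uniformly $C^2$ on a fixed ball around $Z_\ep$, and $\mathcal E$ changes it by $O(\|\mathcal E\|)$ in $C^1$.

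Without $\mathcal E$, its differential $\mathcal D$ at $Z_\ep$ is block triangular. The block for $\rho$ comes from the stable cycle of \eqref{ode}, so its powers decay at a uniform geometric rate. Let $\Phi_k(t)$ be the fundamental matrix of $\M+r_k-\lambda_k-cI$ along the orbit. It is nonnegative and maps $\rho_k^\ep(0)$ to $\rho_k^\ep(t)$, so it is bounded uniformly in $t\ge0$ and $\ep$. The linearized evolution of $f_k$ is $\Phi_k(t)\otimes e^{-t(P_k-\lambda_k)}$, to which \eqref{decay} applies. By comparison, that of $w_0$ is dominated by $e^{-(1-\lambda_1)t}\Phi_1(t)\otimes e^{t\ep^2\Delta}$. Altogether,
\[
\|\mathcal D^j\|\le C(1-c_0\ep)^j,\qquad j\ge0 .
\]
The norm $\sup_j(1-c_0\ep)^{-j}\|\mathcal D^jZ\|$ is uniformly equivalent to the original one. In this norm, the return map of \eqref{lift} has Lipschitz constant at most $1-c_0\ep/2$ on a ball around $Z_\ep$ whose radius is a small multiple of $\ep$. It moves the center by $O(e^{-\varrho/(5\ep)})$. It is therefore a contraction of this ball, and its fixed point is exponentially close to $Z_\ep$.

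Let $n_\ep=\sum_{k=0}^Nw_k$ be the corresponding periodic solution of \eqref{pde}. Its limit is the one stated, since $\rho^\ep\to\rho$ and $\Psi_k\rightharpoonup\delta_{x_k}$. It attracts the solution with the positive datum $\sum_k\rho_k^\ep(0)\Psi_k$. So it is nonnegative, and it is positive by the strong maximum principle. Finally, a small $L^2$ perturbation of $n_\ep(0)$ can be placed in the component $w_0$. The contraction property then gives orbital exponential stability.
\end{proof}

\begin{proof}[Proof of (ii)]
\textbf{Regularity:} Let $S=\sum_in_\ep^i$ and $\mathcal P_t=e^{t\ep^2\Delta}$. The coefficients of \eqref{pde} are bounded and $\M$ is irreducible. By comparison,
\[
e^{-Ct}\mathcal P_tS(s)\le n_\ep^i(s+t)\le e^{Ct}\mathcal P_tS(s)\qquad\text{for }t\ge T/2 .
\]
Since $B$ is convex, the Li-Yau inequality \cite{LY} gives, for $w\ge0$ and $0<t<t'$,
\[
\mathcal P_tw(y)\le(t'/t)^{d/2}\exp\Big(\frac{|x-y|^2}{4\ep^2(t'-t)}\Big)\mathcal P_{t'}w(x).
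\]
Given $s,s',x,y$, take for $t$ a multiple of $T_\ep$ comparable to $1+|x-y|/\ep$. Take $t'\in[2t,3t]$ with $s+t'-s'\in T_\ep\mathbb Z$. By periodicity, the functions $u_\ep^i=\ep\ln n_\ep^i$ satisfy
\[
|u_\ep^j(s,y)-u_\ep^i(s',x)|\le C(\ep+|x-y|)\qquad\text{for all }i,j .
\]
The total mass is bounded above and below, so $\max u_\ep^i\to0$. Along a subsequence the $u_\ep^i$ thus converge uniformly to one Lipschitz function $u(x)$ with $\max u=0$.

\textbf{The equation:} We use perturbed test functions \cite{Ev}, as in \cite{M13}; see \cite{FM} for an externally periodic environment. Let $\Lambda_\ep(x)$ and $\chi_\ep(t,x)>0$ be the principal Floquet exponent and the normalized $T_\ep$-periodic solution of
\[
\partial_t\chi_\ep=\big(\M+r(x)-cI_\ep(t)-\Lambda_\ep(x)\big)\chi_\ep .
\]
Then $\Lambda_\ep\to\Lambda$ uniformly, and $\ln\chi_\ep^i$ is bounded in $C^2$ with respect to $x$. Suppose that $u-\varphi$ has a strict local maximum at $x\in B$, with $\varphi$ smooth. The local maximum of $u_\ep^i-\varphi-\ep\ln\chi_\ep^i$, over patches, times and traits, is attained at traits $x_\ep\to x$. At such a point, \eqref{pde} and $\nu^{ij}\ge0$ give
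\[
0\le|\nabla\varphi(x_\ep)|^2+\Lambda_\ep(x_\ep)+O(\ep).
\]
Hence $-|\nabla\varphi(x)|^2\le\Lambda(x)$. At a minimum, the same argument gives the opposite inequality.
\end{proof}

\begin{proof}[Proof of (iii)]
The function $\rho_k$ is a positive periodic solution of $v'=(\M+r(x_k)-cI(t))v$, so $\Lambda(x_k)=0$. Suppose that $u$ solves \eqref{HJ} for some $\bar I\in\R^K$. Then $H(\cdot,\bar I)=\Lambda$ wherever $u$ is differentiable, hence everywhere. So $H(x_k,\bar I)=0$ for all $k$. We use here that $N>K$; see the remark following the proof. This contradicts genericity.

Now consider nonnegative stationary solutions that converge weakly to a measure $n\ne0$ with masses $\bar I$. They are positive for small $\ep$. The proof of (ii) applies to them, with $H(\cdot,\bar I)$ in place of $\Lambda$, and shows that $H(\cdot,\bar I)\le0$, as in \cite{M13}. The limit satisfies $(\M+r-c\bar I)n=0$. Pairing with the left Perron vector shows that $n$ is carried by the zeros of $H(\cdot,\bar I)$. If $x$ is none of the $x_k$, then \eqref{land} gives $r(x)<r_k$ componentwise for some $k$, so $H(x,\bar I)<0$. Thus $n$ is carried by those $x_k$ with $H(x_k,\bar I)=0$. By genericity there are at most $K$ of them.
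\end{proof}

\noindent\textbf{Remark.} The first assertion of Theorem \ref{thm:pde}(iii) is to be read with $N>K$, the range in which the exclusion principle is at stake. This is automatic for three patches. The other assertions need no such restriction.

\begin{thebibliography}{99}

\bibitem{AM} R.~A. Armstrong and R.~McGehee, Coexistence of species competing for shared resources, \emph{Theor. Popul. Biol.} 9 (1976), 317--328.

\bibitem{BLSS} M.~Bena\"im, C.~Lobry, T.~Sari and \'E.~Strickler, Untangling the role of temporal and spatial variations in persistence of populations, arXiv:2111.12633.

\bibitem{Bu} R.~B\"urger, A survey of migration-selection models in population genetics, \emph{Discrete Contin. Dyn. Syst. Ser. B} 19 (2014), 883--959.

\bibitem{BW} G.~J. Butler and P.~Waltman, Bifurcation from a limit cycle in a two predator-one prey ecosystem modeled on a chemostat, \emph{J. Math. Biol.} 12 (1981), 295--310.

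\bibitem{Ev} L.~C. Evans, The perturbed test function method for viscosity solutions of nonlinear PDE, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 111 (1989), 359--375.

\bibitem{Fe} N.~Fenichel, Geometric singular perturbation theory for ordinary differential equations, \emph{J. Differential Equations} 31 (1979), 53--98.

\bibitem{FM} S.~Figueroa Iglesias and S.~Mirrahimi, Long time evolutionary dynamics of phenotypically structured populations in time-periodic environments, \emph{SIAM J. Math. Anal.} 50 (2018), 5537--5568.

\bibitem{FF} M.~E. Fisher and A.~T. Fuller, On the stabilization of matrices and the convergence of linear iterative processes, \emph{Proc. Cambridge Philos. Soc.} 54 (1958), 417--425.

\bibitem{HKW} B.~D. Hassard, N.~D. Kazarinoff and Y.-H. Wan, \emph{Theory and Applications of Hopf Bifurcation}, Cambridge University Press, 1981.

\bibitem{He} D.~Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

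\bibitem{Le} S.~A. Levin, Community equilibria and stability, and an extension of the competitive exclusion principle, \emph{Amer. Nat.} 104 (1970), 413--423.

\bibitem{Ls} R.~Levins, Coexistence in a variable environment, \emph{Amer. Nat.} 114 (1979), 765--783.

\bibitem{LY} P.~Li and S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator, \emph{Acta Math.} 156 (1986), 153--201.

\bibitem{MA} R.~McGehee and R.~A. Armstrong, Some mathematical problems concerning the ecological principle of competitive exclusion, \emph{J. Differential Equations} 23 (1977), 30--52.

\bibitem{M13} S.~Mirrahimi, Adaptation and migration of a population between patches, \emph{Discrete Contin. Dyn. Syst. Ser. B} 18 (2013), 753--768; arXiv:1204.0801.

\bibitem{M17} S.~Mirrahimi, A Hamilton-Jacobi approach to characterize the evolutionary equilibria in heterogeneous environments, \emph{Math. Models Methods Appl. Sci.} 27 (2017), 2425--2460.

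\bibitem{NL01} T.~Nagylaki and Y.~Lou, Patterns of multiallelic polymorphism maintained by migration and selection, \emph{Theor. Popul. Biol.} 59 (2001), 297--313.

\bibitem{NL07} T.~Nagylaki and Y.~Lou, Evolution under multiallelic migration-selection models, \emph{Theor. Popul. Biol.} 72 (2007), 21--40.

\bibitem{PR} L.~S. Pontryagin and L.~V. Rodygin, Periodic solution of a system of ordinary differential equations with a small parameter in the terms containing derivatives, \emph{Dokl. Akad. Nauk SSSR} 132 (1960), 537--540.

\bibitem{Si} B.~Simon, Semiclassical analysis of low lying eigenvalues I, \emph{Ann. Inst. H. Poincar\'e Sect. A} 38 (1983), 295--308.

\end{thebibliography}

\end{document}
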